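\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Brakke flow with obstacles in Lipschitz domains]{Brakke flow with obstacles and a generalized right-angle condition in Lipschitz domains}
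\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every bounded Lipschitz domain, the Allen-Cahn equation with a Neumann condition and a forcing term that models obstacles converges along a subsequence to a Brakke flow. The obstacles are Lipschitz and may reach the boundary, subject to a transversality condition. The limit is integral and has bounded first variation on the closed domain, Brakke's inequality holds across the boundary and the obstacles, and the constraint forces lie in the normal cone. This extends a theorem of Nik and Takasao, and strengthens it in their smooth setting. The Lipschitz condition on the domain cannot be replaced by any weaker modulus of continuity.
\end{abstract}
\maketitle

\section{Introduction}

Under mean curvature flow, a hypersurface $M_t\subset\R^n$ moves with velocity $v$ equal to its mean curvature vector $h$. Singularities form in finite time, so global solutions have to be weak ones. Brakke \cite{Br} defined them in terms of varifolds. Ilmanen \cite{Il} obtained Brakke flows as singular limits of the Allen-Cahn equation, and Tonegawa \cite{To} proved that these limits are integral.

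Inside a container $\Om$, the natural boundary condition is that $M_t$ meets $\partial\Om$ at a right angle. The corresponding Allen-Cahn limit was found by Mizuno and Tonegawa \cite{MT} for smooth strictly convex domains and by Kagaya \cite{Ka} for all smooth bounded domains. Edelen \cite{Ed} constructed such flows by elliptic regularization. For time-independent solutions, Li, Parise and Sarnataro \cite{LPS} proved integrality up to a smooth boundary. These works rely on boundary monotonicity formulas, which use a bound on the curvature of $\partial\Om$. Minimal hypersurfaces in containers with wedge-shaped edges are treated in \cite{MW}.

In the obstacle problem, the region enclosed by $M_t$ must contain a set $O_+$ and avoid a set $O_-$; see \cite{ACN,MN} for variational, classical and viscosity solutions. Takasao \cite{Ta} constructed Brakke solutions for $n=2,3$. The closest work to ours is that of Nik and Takasao \cite{NT}, who treat all dimensions together with the right-angle condition. They assume that $\partial\Om$ is smooth, that $O_\pm\subset\subset\Om$ satisfy an interior ball condition, and that $M_0$ is a $C^1$ hypersurface away from the obstacles. Their limit is rectifiable and has bounded first variation on $\Ob$. Integrality is proved in $\Om\setminus\overline{O_+\cup O_-}$, and Brakke's inequality for test functions that satisfy the Neumann condition and vanish on the obstacles. A law on the contact set, in the form of a variational inequality, was later obtained by Laux and Takasao \cite{LT} for almost every level set of a viscosity solution on the torus, with $C^1$ obstacles.

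In this paper we determine how much regularity the container needs. Let $n\ge2$, let $\Om\subset\R^n$ be a bounded Lipschitz domain, and let $O_\pm\subset\R^n$ be disjoint Lipschitz open sets, possibly empty. Where two of the boundaries meet, we require the two sets to be subgraphs in a common direction. Put
\[
\Gamma:=\Ob\cap(\partial\Om\cup\partial O_+\cup\partial O_-).
\]
The following summarizes Proposition \ref{prop:initial} and Theorems \ref{thm:main1}, \ref{thm:main2} and \ref{thm:sharp}.

\begin{theorem*}
Let $u^\eps$ solve the Allen-Cahn equation \eqref{AC}, with initial data of bounded energy that respect the obstacles, and let $\mu^\eps_t$ be its energy measure. Along a subsequence, $\mu_t^\eps\rightharpoonup\mu_t$ on $\Ob$ and $\spt\mu_t\cap O_\pm=\emptyset$ for all $t\ge0$. Moreover:
\begin{enumerate}
\item for a.e.\ $t$, $\mu_t$ is the weight of a varifold $V_t$ with bounded first variation on $\Ob$;
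\item for a.e.\ $t$, $V_t$ is integral on all of $\Ob$;
\item Brakke's inequality holds for every nonnegative $C^1$ test function, with velocity $v=h$ off $\Gamma$ and $v=0$ on $\Gamma$;
\item for a.e.\ $t$, $\delta V_t(X)+\int v\cdot X\,\d\mu_t\ge0$ for every field $X$ that points out of $\Om$, $O_+$ and $O_-$ along their boundaries.
\end{enumerate}
The flow can start from any set of finite perimeter that respects the obstacles.

Conversely, for each modulus of continuity $\omega$ with $\omega(r)/r\to\infty$ as $r\to0$, there is a planar domain of class $C^{0,\omega}$ in which both {\rm(1)} and {\rm(2)} fail.
\end{theorem*}

Statement (4) contains the right-angle condition and the sign of the force exerted by the obstacles. Lipschitz obstacles call for an unbounded forcing term, whereas that of \cite{NT} is bounded. Theorem \ref{thm:NT} shows that (2) and (3) also hold for the flow constructed in \cite{NT}. We do not claim unit density, nor that $\mu_t(\partial\Om)=0$. For general data the latter is false even in a ball \cite{MNW}.

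The proof uses no boundary monotonicity formula and has three new ingredients. (i) A one-sided inner variation shows that the wall and the obstacles exert forces of the same sign, so that their sum is a bounded measure. (ii) The weak Harnack inequality turns this into a bound $C\eps^{1/2}$ for the energy within distance $3\eps$ of $\partial\Om$. (iii) An integral form of Modica's inequality \cite{Mo85} then bounds the positive part of the discrepancy by a power of $\eps$, although $\nabla u^\eps$ may be unbounded. These lead to a compactness theorem at fixed time, Theorem \ref{thm:slice}. Away from $\Gamma$ that theorem is known. It is due to R\"oger and Sch\"atzle \cite{RS} for $n\le3$ and to Freguglia and Inversi \cite{FI} for all $n$, and the latter also prove integrality on selected fibers. Their results assume an $L^2$ bound on the diffuse curvature, whereas the force on $\Gamma$ is only a measure, so we give a full proof.

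Section \ref{sec:prelim} fixes the notation and the geometric assumptions, and Section \ref{sec:AC} introduces the equation. Barriers are constructed in Section \ref{sec:barrier}. Section \ref{sec:energy} contains the estimates (i)--(iii), and Section \ref{sec:vanishing} the compactness theorem. We prove convergence of the flow in Section \ref{sec:main} and give the counterexamples in Section \ref{sec:sharp}.

\section{Notation, definitions and assumptions}\label{sec:prelim}

\subsection*{Measures and varifolds}
We write $x=(x',x_n)$, $s^\pm=\max\{\pm s,0\}$, and $A\cdot B=\sum a_{ij}b_{ij}$ for matrices. The standard basis is $\mathbf e_1,\dots,\mathbf e_n$. Integrals without a displayed measure are taken with respect to Lebesgue measure, or to $\HH^{n-1}$ on hypersurfaces.

Varifolds are $(n-1)$-varifolds in $\R^n$; see \cite{Si}. The weight of $V$ is $\|V\|$ and its first variation is $\delta V(X)=\int\nabla X\cdot S\,\d V(x,S)$. If $\delta V$ is a measure, its absolutely continuous part with respect to $\|V\|$ is written $-h\|V\|$. Allard's rectifiability theorem \cite[5.5]{Al72} states that $V$ is rectifiable if $\delta V$ is a Radon measure and $\|V\|$ has positive upper $(n-1)$-density $\|V\|$-a.e. We also use the following consequence of Besicovitch's covering theorem. For finite Radon measures $\lambda,\mu$ and $K>0$,
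\begin{equation}\label{maximal}
\mu\big(\{x\mid \lambda(B_r(x))>K\mu(B_r(x))\text{ for some }r\le1\}\big)\le C(n)K^{-1}\lambda(\R^n).
\end{equation}

\subsection*{Assumptions on the domain and the obstacles}
For an open set $D$ and $x\in\R^n$, let $\mathcal C_D(x)$ be the set of vectors $a$ for which there is $\rho>0$ such that
\begin{equation}\label{cone}
y-s(a+b)\in D\qquad\text{whenever } y\in\overline D\cap B_\rho(x),\ |b|<\rho,\ 0<s<\rho .
\end{equation}
This is a convex cone, and $\{(x,a)\mid a\in\mathcal C_D(x)\}$ is open. If $x\notin\partial D$, then $\mathcal C_D(x)=\R^n$. If $x\in\partial D$, then $a\in\mathcal C_D(x)$ exactly when, near $x$, the set $D$ is the region below a Lipschitz graph with $a$ as upward direction; see \cite{Ro}. Until Section \ref{sec:sharp} we assume:
\begin{itemize}
\item[(A1)] $\Om,O_+,O_-\subset\R^n$ are open, $\Om$ is bounded, and $O_+\cap O_-=\emptyset$.
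\item[(A2)] $\mathcal C(x):=\mathcal C_\Om(x)\cap\mathcal C_{O_+}(x)\cap\mathcal C_{O_-}(x)\neq\emptyset$ for every $x\in\Ob$.
\end{itemize}
Thus $\Om$ is Lipschitz, with outer normal $\nu$, and $\Gamma$ is covered by finitely many Lipschitz graphs. If the three boundaries are disjoint, (A2) says only that they are Lipschitz at the points of $\Ob$. Where two $C^1$ boundaries meet, it excludes only opposite outer normals. The \emph{normal cone} at $x$ is
\[
N(x):=\{\eta\in\R^n\mid \eta\cdot a\ge0\text{ for all }a\in\mathcal C(x)\}.
\]

A field $X\in C^1_c(\R^n;\R^n)$ is \emph{outward} if $X(x)\in\mathcal C(x)$ for all $x\in\Ob$. By compactness, \eqref{cone} then holds with $a=X(x)$ and a single $\rho$, for all $x\in\Ob$ and all three sets. A partition of unity gives an outward field $X_0$, which we fix together with its $\rho$. Note that $X_0+Y$ is outward if $\|Y\|_\infty<\rho$, and that $X_0\cdot\nu\ge\rho$ a.e.\ on $\partial\Om$.

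\section{The forced Allen-Cahn equation and its well-posedness}\label{sec:AC}

We take the same potentials as \cite{NT}:
\begin{itemize}
\item[(W1)] $W\in C^\infty(\R)$ is nonnegative and vanishes exactly at $\pm1$.
\item[(W2)] For some $\gamma\in(-1,1)$, $W'>0$ on $(-1,\gamma)$ and $W'<0$ on $(\gamma,1)$.
\item[(W3)] For some $\alpha\in(0,1)$ and $\beta>0$, $W''(s)\ge\beta$ if $\alpha\le|s|\le1$.
\end{itemize}
On $[-1,1]$, the function $\sqrt{2W}$ is Lipschitz and comparable to $1-|s|$, and $|W'|\le C(1-|s|)$. Let $\sigma=\int_{-1}^1\sqrt{2W}$. Replacing $(W,\eps)$ by $(W/\sigma^2,\eps/\sigma)$ leaves the equation below unchanged and divides the energy by $\sigma$, so we assume $\sigma=1$. Put $k_-(s)=\int_{-1}^s\sqrt{2W}$ and $k_+=1-k_-$.

The parameter $\eps$ runs through a sequence tending to $0$. We consider
\begin{equation}\label{AC}
\begin{cases}
\eps u^\eps_t=\eps\Delta u^\eps-\dfrac{W'(u^\eps)}{\eps}+g^\eps\sqrt{2W(u^\eps)}&\text{in }\Om\times(0,\infty),\\
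\nabla u^\eps\cdot\nu=0&\text{on }\partial\Om\times(0,\infty),\\
u^\eps(\cdot,0)=u^\eps_0&\text{in }\Om.
\end{cases}
\end{equation}
The boundary condition is meant weakly: all functions in $H^1(\Om)$ are admissible test functions. The forcing is $g^\eps=g^\eps_+-g^\eps_-$, with Lipschitz functions $g_\pm^\eps\ge0$ on $\Ob$ such that:
\begin{itemize}
\item[(G1)] $\eps\|g^\eps_\pm\|_\infty\le C\eps^{\kappa}$ for some $\kappa\in(0,\frac14]$.
\item[(G2)] $g_\pm^\eps\to\infty$ uniformly on compact subsets of $\Om\cap O_\pm$. On each compact subset of $\Ob\setminus\overline{O_\pm}$, $g_\pm^\eps=0$ for small $\eps$.
\item[(G3)] For each outward $X$, $X\cdot\nabla g^\eps_\pm\le0$ a.e.\ in $\Om$ for small $\eps$.
\end{itemize}
An example is $g^\eps_\pm=\eps^{-1/2}(1-\eps^{-1/2}\dist(\cdot,O_\pm))^+$. Indeed, \eqref{cone} gives $\dist(x-sX(x),O_\pm)\le\dist(x,O_\pm)$ for $x\in\Om$ near $O_\pm$ and small $s>0$, which is (G3).

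We often drop the index $\eps$. Define in $\Om$, and extend by zero,
\begin{gather*}
e=\frac{\eps|\nabla u|^2}2+\frac{W(u)}\eps,\qquad \xi=\frac{\eps|\nabla u|^2}2-\frac{W(u)}\eps,\qquad p=g_+k_+(u)+g_-k_-(u),\\
T=(e+p)\Id-\eps\nabla u\otimes\nabla u .
\end{gather*}
Here $\xi$ is the discrepancy and $p\ge0$ is the penalty for entering the obstacles. The energy measure is $\mu_t^\eps=(e+p)(\cdot,t)\LL^n$. The varifold $V^\eps_t$ has weight $\eps|\nabla u|^2\LL^n\lfloor_\Om$ and tangent plane $(\nabla u)^\perp$, so that
\begin{equation}\label{TV}
\int T\cdot\nabla X=\delta V^\eps_t(X)+\int(p-\xi)\dv X .
\end{equation}
On the initial data we assume only the following.
\begin{itemize}
\item[(I)] $u_0^\eps\in H^1(\Om)$, $|u_0^\eps|\le1$ and $\mu_0^\eps(\Om)\le E_0$. For each compact $K\subset O_\pm$, $u_0^\eps=\pm1$ on $K\cap\Om$ for small $\eps$.
\end{itemize}
The next proposition is proved in the Appendix.

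\begin{proposition}\label{prop:initial}
Let $U_0$ have finite perimeter in $\Om$, with $\Om\cap O_+\subset U_0\subset\Om\setminus O_-$. There are data satisfying {\rm(I)} such that $\frac12(u_0^\eps+1)\to\chi_{U_0}$ in $L^1(\Om)$ and $\mu_0^\eps\rightharpoonup\HH^{n-1}\lfloor_{\Om\cap\partial^*U_0}$ on $\Ob$.
\end{proposition}

\begin{proposition}\label{prop:wp}
Problem \eqref{AC} has a unique solution $u\in C([0,\infty);H^1(\Om))$ with $|u|\le1$ and $u_t\in L^2(\Om\times(0,\infty))$. It obeys the comparison principle with weak sub- and supersolutions. For $\phi\in C^1(\R^n\times[0,\infty))$ and $0\le t_1<t_2$,
\begin{equation}\label{local}
\mu^\eps_t(\phi)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Om\big(\phi_t(e+p)-\eps\phi u_t^2-\eps u_t\nabla u\cdot\nabla\phi\big).
\end{equation}
In particular, $\mu_t^\eps(\Om)+\int_0^t\int_\Om\eps u_t^2\le E_0$. All this holds in any bounded open set $\Om$.
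\end{proposition}

\begin{proof}
Extended by zero for $|u|>1$, the nonlinearity is bounded and Lipschitz in $u$. The Neumann Laplacian is self-adjoint with form domain $H^1(\Om)$. The contraction principle and $L^2$ maximal regularity therefore give a unique solution in $C([0,\infty);H^1)$, with $u_t$ square integrable on bounded time intervals. Comparison follows by testing with the positive part of a difference and using Gronwall's lemma. Since $\pm1$ are solutions, $|u|\le1$. Difference quotients in time give $u_t\in L^2_{\rm loc}((0,\infty);H^1)$, and testing with $\phi u_t$ gives \eqref{local}.
\end{proof}

\section{Subsolutions and supersolutions}\label{sec:barrier}

The barriers below are a variant of those in \cite[Section 7]{NT}. Let $q'=\sqrt{2W(q)}$ with $q(0)=\gamma$, and put $G=q''/q'$. By (W1)--(W3), $sG(s)\le0$ for all $s$, and $|G(s)|\ge c>0$ for $|s|\ge1$. Also $1-|q|$, $q'$ and $q''$ decay exponentially.

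Fix a smooth function $\Theta$ on $(-1,\infty)$ with $\Theta(0)=0$ whose derivative is nonincreasing and equals $(1+s)^{-1}$ near $-1$, $1-s^3$ near $0$, and $0$ on $[1,\infty)$. For $\delta>0$ set
\[
Q_\delta^\eps(r)=q\big(\delta\,\Theta(r/\delta)/\eps\big)\quad(r>-\delta),\qquad Q_\delta^\eps(r)=-1\quad(r\le-\delta).
\]
For small $\eps$ this is a nondecreasing $C^2$ function. On $[\delta,\infty)$ it is constant and at least $1-C\exp(-c\delta/\eps)$.

\begin{lemma}\label{lem:sub}
Let $r(x,t)$ be continuous, and smooth near $\{|r|\le\delta\}$. Suppose that $g\ge0$ on $\{r\ge\delta\}$ and that, for some $M,\eta>0$,
\[
|\nabla r|=1,\qquad|r_t-\Delta r|\le M,\qquad r_t-\Delta r-g\le-\eta\qquad\text{on }\{|r|<\delta\}.
\]
Then $w=Q^\eps_\delta(r)$ is a subsolution of the first equation in \eqref{AC} for $\eps<\eps_0(\delta,M,\eta,W)$.
\end{lemma}

\begin{proof}
This is clear where $|r|\ge\delta$. Elsewhere, $\eps w_t-\eps\Delta w+W'(w)/\eps-g\sqrt{2W(w)}$ equals $q'$ times
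\[
(r_t-\Delta r-g)+\Big[(\Theta'-1)(r_t-\Delta r)-\frac{\Theta''}\delta\Big]-\frac{|G(\delta\Theta/\eps)|}{\eps}\,|1-(\Theta')^2| .
\]
Choose $\delta'>0$ so that the square bracket is at most $\eta$ for $|r|\le\delta'$. For $\delta'<|r|<\delta$ the bracket is at most $C|1-(\Theta')^2|$, which the last term absorbs when $\eps$ is small.
\end{proof}

Supersolutions are obtained by replacing $u$, $W(s)$, $g$ with $-u$, $W(-s)$, $-g$.

\begin{proposition}\label{prop:obs}
For each compact $K\subset\Om\cap O_\pm$ and small $\eps$, we have $|u^\eps\mp1|\le C\exp(-c/\eps)$ on $K\times[0,\infty)$. In particular, $p(\cdot,t)\to0$ in $L^1_{\rm loc}(\Om\setminus\Gamma)$ for every $t$.
\end{proposition}

\begin{proof}
Let $\overline{B_{3\delta}(y)}\subset\Om\cap O_+$. By (G2) and Lemma \ref{lem:sub}, $Q^\eps_\delta(2\delta-|x-y|)$ is a subsolution for small $\eps$. It equals $-1$ outside $B_{3\delta}(y)$ and lies below $u_0^\eps$ by (I). Comparison gives the estimate on $B_\delta(y)$. The case of $O_-$ is symmetric, and the last claim follows from (G1) and (G2).
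\end{proof}

\section{Energy estimates at a fixed time}\label{sec:energy}

In this section and the next, $u\in H^1(\Om)$ does not depend on time. It satisfies $|u|\le1$ and solves the Neumann problem for
\begin{equation}\label{ell}
\eps\Delta u-\frac{W'(u)}\eps+g\sqrt{2W(u)}=f,\qquad\text{where}\quad\int_\Om\Big(e+p+\frac{f^2}\eps\Big)\le\Lambda .
\end{equation}
Thus $u\in H^2_{\rm loc}(\Om)$. Constants may depend on $\Lambda$ and the fixed data, but not on $\eps$, which is assumed small.

\subsection{The force exerted by the wall and the obstacles}
The following is a one-sided Rellich identity. The use of a transversal field in Lipschitz domains is classical \cite{JK}. For smooth domains without obstacles, compare \cite{MT}.

\begin{lemma}\label{lem:rellich}
If $X$ is outward and $X\cdot\nabla g_\pm\le0$ a.e., then
\begin{equation}\label{rellich}
\mathcal R(X):=\int_\Om T\cdot\nabla X-\int_\Om f\,\nabla u\cdot X\ \ge\ \int_{\partial\Om}\frac{W(u)}\eps\,X\cdot\nu\ \ge0 .
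\end{equation}
Consequently $\dv T$ is a measure on $\R^n$. With $\tau^\eps:=|\dv T|$,
\begin{equation}\label{force}
\int_{\partial\Om}\frac{W(u)}\eps+\tau^\eps(\R^n)\le C .
\end{equation}
\end{lemma}

\begin{proof}
For small $s>0$, the diffeomorphism $\Phi_s(x)=x-sX(x)$ maps $\Om$ into itself. Hence $w_s=u\circ\Phi_s\in H^1(\Om)$, and $(w_s-u)/s\to-\nabla u\cdot X$ in $L^2(\Om)$. By convexity and the Neumann condition,
\[
\frac12\int_\Om\big(|\nabla w_s|^2-|\nabla u|^2\big)\ge-\int_\Om(w_s-u)\Delta u=s\int_\Om\Delta u\,\nabla u\cdot X+o(s).
\]
Change variables in $\int_\Om|\nabla w_s|^2$ and enlarge the domain of integration from $\Phi_s(\Om)$ to $\Om$. Dividing by $s$ and letting $s\to0$ gives
\[
\int_\Om\Big(\frac{|\nabla u|^2}2\Id-\nabla u\otimes\nabla u\Big)\cdot\nabla X\ge\int_\Om\Delta u\,\nabla u\cdot X .
\]
By \eqref{ell},
\[
\eps\Delta u\,\nabla u=f\nabla u+\nabla\big(W(u)/\eps+p\big)-k_+(u)\nabla g_+-k_-(u)\nabla g_- .
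\]
Inserting this and using the divergence theorem, we get \eqref{rellich}, since $p\ge0$, $k_\pm\ge0$ and $X\cdot\nu\ge0$.

The Cauchy-Schwarz inequality gives $\int|f||\nabla u|\le C$. Thus $\mathcal R(X_0)\le C$, which bounds the first term of \eqref{force}. For small $\eps$, the inequality in (G3) holds for the $2n$ fields that equal $X_0\pm\frac\rho2\mathbf e_j$ on $\Ob$. By convexity it holds for all $X_0\pm Y$ with $\|Y\|_\infty\le\rho/(2n)$. For these $Y$, \eqref{rellich} gives $|\mathcal R(Y)|\le\mathcal R(X_0)$, and so $|\int T\cdot\nabla Y|\le C$.
\end{proof}

\subsection{Energy near the boundary and near the wells}
Put $d=\dist(\cdot,\R^n\setminus\Om)$.

\begin{lemma}\label{lem:strip}
We have $\int_{\{d<3\eps\}}e\le C\eps^{1/2}$.
\end{lemma}

\begin{proof}
Let $w$ be $1-u$ or $1+u$. By \eqref{ell} and (G1), $|\eps^2\Delta w|\le C_0w+\eps|f|$. Let $z\ge0$ solve the Neumann problem for $-\eps^2\Delta z+C_0z=\eps|f|$. Testing with $z$ and applying the trace inequality to $z^2$, we find
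\[
\int_\Om(\eps^2|\nabla z|^2+z^2)\le C\eps^3,\qquad\int_{\partial\Om}z^2\le C\eps^2 .
\]
The function $w+z$ is a nonnegative weak supersolution of the Neumann problem for $-\eps^2\Delta+C_0$. In a chart where $\Om=\{x_n<\varphi(x')\}$, flatten the boundary by $x\mapsto(x',x_n-\varphi(x'))$, reflect evenly, and rescale by $\eps$. The result is a nonnegative supersolution of a divergence form equation with measurable coefficients, which are bounded and elliptic uniformly in $\eps$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, its mean on a ball of fixed radius is at most a constant times its essential infimum there. Hence, in the sense of traces,
\[
\int_{\Om\cap B_{5\eps}(x)}w\le C\eps^n(w+z)(x)\qquad\text{for a.e.\ }x\in\partial\Om .
\]
Next, test the equation for $w$ with $w$ times a squared cutoff. Since $W(u)\le Cw^2$,
\[
\eps\int_{B_{4\eps}(x)}e\le C\int_{\Om\cap B_{5\eps}(x)}(w^2+\eps^2f^2).
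\]
For each $x$, choose $w$ so that $w(x)=1-|u(x)|$. As $w^2\le2w$, we obtain
\[
\int_{B_{4\eps}(x)}e\le C\eps^{n-1}\big(\sqrt{W(u)}+z\big)(x)+C\eps\int_{\Om\cap B_{5\eps}(x)}f^2 .
\]
Integrate over $x\in\partial\Om$. We have $\HH^{n-1}(\partial\Om\cap B_{5\eps}(y))\le C\eps^{n-1}$ for all $y$, and $\HH^{n-1}(\partial\Om\cap B_{4\eps}(y))\ge c\eps^{n-1}$ if $0<d(y)<3\eps$. Fubini's theorem and \eqref{force} give
\[
\int_{\{d<3\eps\}}e\le C\int_{\partial\Om}\big(\sqrt{W(u)}+z\big)+C\eps^2\le C\eps^{1/2}.\qedhere
\]
\end{proof}

The next lemma is a quantitative form of \cite[Proposition 5.1]{HT}. Its proof uses no regularity of $\Om$.

\begin{lemma}\label{lem:tail}
For $0<b<1-\alpha$ and $0\le\phi\in C^1(\R^n)$, with $C$ independent of $b$ and $\phi$,
\[
\int_{\{|u|\ge1-b\}}\phi\,e\le Cb\int\phi\,e+C\eps\|\phi\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta(s)=s\mp1$ for $\pm s\ge1-b$, and $\vartheta(s)=-bs/(1-b)$ otherwise. Then $|\vartheta(s)|\le\min\{b,1-|s|\}$. Testing \eqref{ell} with $\phi\vartheta(u)$ gives
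\[
\int_\Om\phi\Big[\eps\vartheta'|\nabla u|^2+\frac\vartheta\eps\big(W'-\eps g\sqrt{2W}\big)\Big]=-\int_\Om\vartheta\,(\phi f+\eps\nabla\phi\cdot\nabla u)\le C\eps\|\phi\|_{C^1},
\]
because $\int\vartheta(u)^2$, $\int f^2$ and $\int\eps^2|\nabla u|^2$ are all at most $C\eps$. Where $|u|\ge\alpha$, (W3) and (G1) give $\vartheta\,(W'-\eps g\sqrt{2W})\ge\frac\beta2|\vartheta|(1-|u|)$. Where $|u|<\alpha$, this product is at least $-CbW(u)$. So the square bracket is at least $ce$ on $\{|u|\ge1-b\}$ and at least $-Cbe$ elsewhere.
\end{proof}

\subsection{Upper bound for the discrepancy}
Integral bounds for $\xi^+$ go back to Chen \cite{Ch}; see also \cite{RS}. We need one that sees the boundary only through a cutoff.

\begin{lemma}\label{lem:modica}
Let $D$ be open and let $w\in H^2_{\rm loc}(D)$ with $|w|\le1$. Put $m=|\nabla w|$, $P=\frac12m^2-W(w)$ and $F=\Delta w-W'(w)$. Let $\zeta\ge0$ be Lipschitz with compact support in $D$, and put $J=\zeta|F|+m|\nabla\zeta|$. Then for $0<\delta<1$,
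\[
\int_{\{P>4\delta\}}\zeta^2P\le\frac{C(W)}\delta\,\|J\|_{L^2}\|\zeta m\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma we may assume that $w$ is smooth. On $\{P>0\}$ let $\mathbf n=\nabla w/m$, $H=\dv\mathbf n$ and $Z=(\mathbf n\cdot\nabla)\mathbf n-H\mathbf n$. Then $|H|\le|Z|$. With $\Pi=\Id-\mathbf n\otimes\mathbf n$ we have $\nabla\mathbf n=\Pi\nabla^2w/m$, and therefore
\begin{gather*}
m^2Z=\nabla^2w\nabla w-\Delta w\nabla w=\nabla P-F\nabla w,\\
\dv Z=\tr\big((\nabla\mathbf n)^2\big)-H^2=m^{-2}|\Pi\nabla^2w\,\Pi|^2-H^2\ge-|Z|^2 .
\end{gather*}
Since $(P-\delta)^+\le m^2/2$, it follows that
\[
0=\int\dv\big(\zeta^2(P-\delta)^+Z\big)\ge\int_{\{P>\delta\}}\Big(\frac12\zeta^2m^2|Z|^2-\zeta m|Z|J\Big).
\]
Thus $\int_{\{P>\delta\}}\zeta^2m^2|Z|^2\le4\int J^2$.

Now let $\vartheta=(\sqrt{P^+}-\sqrt\delta)^+$, so that $\vartheta\le m$. On $\{P>\delta\}$ we have $m^2/P=2+2W/P\le C/\delta$, and hence $|\nabla\vartheta|\le C\delta^{-1/2}(m|Z|+|F|)$. From $\int\dv(\zeta^2\vartheta w\,\mathbf n)=0$ and $|w|\le1$ we get
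\[
\int\zeta^2\vartheta m\le\int\big(\zeta^2\vartheta|H|+\zeta^2|\nabla\vartheta|+2\zeta\vartheta|\nabla\zeta|\big)\le\frac C{\sqrt\delta}\int_{\{P>\delta\}}\zeta\,(\zeta m|Z|+J).
\]
On the right, use $\zeta\le\zeta m/\sqrt\delta$ and the Cauchy-Schwarz inequality. On the left, $\vartheta m\ge P/2$ on $\{P>4\delta\}$.
\end{proof}

From now on, $\zeta=\min\{1,(d/\eps-1)^+\}$.

\begin{proposition}\label{prop:disc}
We have $\int\xi^+\le C\eps^{\kappa/4}$ and $\int\zeta^2\eps^3|\nabla^2u|^2\le C$.
\end{proposition}

\begin{proof}
The function $F=\eps^2\Delta u-W'(u)=\eps f-\eps g\sqrt{2W(u)}$ satisfies $\int F^2/\eps\le C\eps^{2\kappa}$. Let $b=\eps^{\kappa/4}$ and apply Lemma \ref{lem:modica} to $u(\eps\,\cdot)$ with $\delta=b^3$. By Lemma \ref{lem:strip},
\[
\int_{\{\eps\xi>4b^3\}}\zeta^2\xi\le\frac C{b^3}\Big(\int_\Om\frac{F^2}\eps+\int_{\{d<3\eps\}}e\Big)^{1/2}\le\frac{C\eps^\kappa}{b^3}=Cb .
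\]
Since $\xi\le e$, Lemmas \ref{lem:strip} and \ref{lem:tail} show that $\{\zeta<1\}$ and $\{|u|\ge1-b\}$ contribute at most $Cb$ to $\int\xi^+$. On the remaining set, $\eps\xi\le4b^3\le CbW(u)$, so that $\xi\le Cbe$. This proves the first bound. The second follows from the standard inequality $\int\zeta^2|\nabla^2u|^2\le C\int(\zeta^2|\Delta u|^2+|\nabla\zeta|^2|\nabla u|^2)$ and from $\eps^3|\Delta u|^2\le2F^2/\eps+Ce$.
\end{proof}

\section{Vanishing of the discrepancy and integrality}\label{sec:vanishing}

\begin{theorem}\label{thm:slice}
Let $u^\eps$ satisfy \eqref{ell}. Suppose that $p\to0$ in $L^1_{\rm loc}(\Om\setminus\Gamma)$ and that $\mu^\eps\rightharpoonup\mu$. Then $\int(|\xi|+p)\to0$, and $V^\eps$ converges to an integral varifold $V$ with $\|V\|=\mu$ and $\|\delta V\|(\R^n)\le C$.
\end{theorem}

A rectifiable varifold is determined by its weight, so we may pass to subsequences in the proof. We assume that $V^\eps\to V$ and that, as measures on $\R^n$,
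\[
e\rightharpoonup\mu_e,\qquad p\rightharpoonup\pi,\qquad\xi^-\rightharpoonup\lambda,\qquad T\rightharpoonup\mathbf T,\qquad\tau^\eps+\zeta^2\eps^3|\nabla^2u|^2\rightharpoonup\tau .
\]
Then $\mu=\mu_e+\pi$ and $\lambda\le\mu_e$.

\subsection{Discrepancy, penalty and rectifiability}
We use the elliptic monotonicity formula of \cite{HT}, but only at centers where its error terms are small relative to the mass.

\emph{Step 1: good centers.} The function $a=\zeta^2e$ lies in $W^{1,1}(\R^n)$, and $\eps|\nabla a|\le C(e+\zeta^2\eps^3|\nabla^2u|^2)$. For large $K$, let $G_K^\eps$ be the set of Lebesgue points $x$ of $a$ such that $d(x)>2\eps$, $|u(x)|<1-1/K$, and
\[
\tau^\eps(B)\le K\mu^\eps(B),\qquad\int_B\xi^+\le\eps^{\kappa/8}\mu^\eps(B),\qquad\int_B\eps|\nabla a|\le K\int_Ba
\]
for all balls $B=B_r(x)$ with $r\le1$. By \eqref{maximal} and the estimates of Section \ref{sec:energy},
\begin{equation}\label{bad}
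\limsup_{\eps\to0}\int_{\Om\setminus G^\eps_K}e\le C/K .
\end{equation}
Fix $x\in G_K^\eps$ and put $M(r)=\mu^\eps(B_r(x))$. The mean $A(r)$ of $a$ on $B_r(x)$ satisfies $|A'|\le KA/\eps$ and $A(0+)\ge cK^{-2}/\eps$. Hence $M(\eps)\ge c_K\eps^{n-1}$.

\emph{Step 2: monotonicity.} Test $\dv T$ with radial cutoffs of the field $y\mapsto y-x$. Since $T\le(e+p)\Id$, we get for a.e.\ $r$
\[
rM'(r)+r\tau^\eps(B_r(x))\ge\int_{B_r(x)}\tr T=(n-1)M(r)+\int_{B_r(x)}(p-\xi).
\]
The balls are allowed to cross $\partial\Om$, because $\tau^\eps$ includes the force on the boundary. For a.e.\ $r\le1$ it follows that
\[
\frac{\d}{\d r}\log\frac{M(r)}{r^{n-1}}\ge\frac1{rM(r)}\int_{B_r(x)}(p+\xi^-)-\frac{\eps^{\kappa/8}}r-K .
\]
We integrate from $\eps$, noting that $\eps^{\kappa/8}|\log\eps|\to0$ and $M(1)\le\Lambda$. This gives
\begin{equation}\label{mono}
M(r)\ge c_Kr^{n-1}\quad(\eps\le r\le1),\qquad\int_\eps^1\frac1{rM(r)}\int_{B_r(x)}(p+\xi^-)\,\d r\le C_K .
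\end{equation}

Let $G_K$ be the compact set of accumulation points of sequences $x_\eps\in G_K^\eps$. By \eqref{bad}, $\mu_e(\R^n\setminus G_K)\le C/K$. For $x\in G_K$, pass to the limit in \eqref{mono} at the radii with $\mu(\partial B_r(x))=0$. With Fatou's lemma,
\begin{equation}\label{lower}
\mu(B_r(x))\ge c_Kr^{n-1}\quad(0<r\le1),\qquad\int_0^1\frac{(\pi+\lambda)(B_r(x))}{\mu(B_r(x))}\,\frac{\d r}r<\infty .
\end{equation}
So the derivative of $\pi+\lambda$ with respect to $\mu$ vanishes $\mu$-a.e.\ on $G_K$, and $(\pi+\lambda)(G_K)=0$. Since $\mu_e$ is concentrated on $\bigcup_KG_K$, we conclude that $\lambda=0$ and $\pi\perp\mu_e$. Together with Proposition \ref{prop:disc}, this proves $\int|\xi|\to0$.

\emph{Step 3: the penalty vanishes.} By assumption, $\pi$ is concentrated on $\Gamma$. It is therefore enough to show that $\pi(\Sigma)=0$ for a Lipschitz graph $\Sigma=\{x_n=\varphi(x')\}$. We know that $|\mathbf T-\pi\Id|\le C\mu_e$ and that $\dv\mathbf T$ is a finite measure. Choose smooth $\varphi_\delta$ with $|\varphi_\delta-\varphi|\le\delta^2$ and uniformly bounded gradients. For $0\le\phi\in C^1_c(\R^n)$, test $\dv\mathbf T$ with
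\[
\phi\,\delta\tanh\big((x_n-\varphi_\delta)/\delta\big)\,\mathbf e_n .
\]
Writing $\chi_\delta=\tanh'((x_n-\varphi_\delta)/\delta)$, we find $\int\phi\chi_\delta\,\d\pi\le C\int\phi\chi_\delta\,\d\mu_e+O(\delta)$, with $C$ independent of $\phi$. Since $\chi_\delta\to\chi_\Sigma$ pointwise, $\pi\lfloor_\Sigma\le C\mu_e$. But $\pi\perp\mu_e$, so $\pi=0$.

It follows that $\|V\|=\mu_e=\mu$. By \eqref{TV} and \eqref{force}, $\|\delta V\|(\R^n)\le C$. By \eqref{lower} and Allard's theorem, $V$ is rectifiable.

\subsection{Integrality}
We need a form of Allard's strong constancy lemma \cite{Al86}; see also its use in \cite{DDG}. Let $B'_r$ be the ball of radius $r$ about $0$ in $\R^{n-1}$.

\begin{lemma}\label{lem:const}
Let $m_k\in L^1(B_2')$ converge in distributions to a constant $\theta$. Suppose that $\nabla m_k=\dv A_k+b_k$, where $A_k\to0$ in $L^1$ and $b_k\to0$ in total variation. Then $m_k\to\theta$ in measure on $B_1'$.
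\end{lemma}

\begin{proof}
After mollifying at sufficiently small scales, we may assume that all terms are smooth in $B'_{7/4}$. Let $\eta\in C_c^\infty(B'_{7/4})$ equal $1$ on $B'_{3/2}$, and let $\Psi$ be the fundamental solution of the Laplacian. Put $a_k=\Psi*\dv(\dv(\eta A_k)+\eta b_k)$. Then $a_k\to0$ in distributions. Also $a_k\to0$ in measure on $B_1'$, by the Calder\'on-Zygmund weak $(1,1)$ inequality and because $\nabla\Psi\in L^1_{\rm loc}$. The functions $m_k-a_k$ are harmonic in $B'_{3/2}$ and converge to $\theta$ in distributions, hence uniformly on $B'_1$.
\end{proof}

\emph{Step 4: blow-up.} At $\mu$-a.e.\ point $x_0$, the blow-ups of $V$ converge to a hyperplane with multiplicity $\theta\in(0,\infty)$, and $\limsup_{r\to0}r^{1-n}\tau(B_r(x_0))<\infty$. Fix such a point, which may lie on $\Gamma$, and let the hyperplane be $\{x_n=0\}$. We show that $\theta$ is an integer. Constants may now depend on $x_0$.

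Take $r_k\to0$, and then $\eps_k$ sufficiently small in terms of $r_k$. Replace $u$ by $u^{\eps_k}(x_0+r_k\,\cdot)$ and $\eps$ by $\eps_k/r_k$, and rescale $\Om,d,\zeta,e,\xi,p,T$ accordingly. Energies are multiplied by $r_k^{1-n}$, and $\tau^\eps$ by $r_k^{2-n}$. Put $Z=B_2'\times(-2,2)$ and
\[
\eta_k=\eps|\nabla'u|^2+|\xi|+p+e\,\chi_{\{d<3\eps\}\cup\{|x_n|>1/2\}},
\]
where $\nabla'$ is the gradient in $x'$, and all densities are zero outside $\Om$. By Steps 1--3 and Lemmas \ref{lem:strip} and \ref{lem:tail}, we can choose $\eps_k$ so that $e\rightharpoonup\theta\HH^{n-1}\lfloor_{\{x_n=0\}}$ and, for every $b\in(0,1-\alpha)$,
\begin{equation}\label{blow}
\int_Z\eta_k+\tau^\eps(Z)\to0,\qquad\int_Z\zeta^2\eps^3|\nabla^2u|^2\le C,\qquad\limsup_{k\to\infty}\int_{Z\cap\{|u|\ge1-b\}}e\le Cb .
\end{equation}

Let $\chi\in C^\infty_c(-2,2)$ equal $1$ on $[-1,1]$, and put $m_k(x')=\int\chi(x_n)e\,\d x_n$. Test $\dv T$ with $\phi(x')\chi(x_n)\mathbf e_i$ for $i<n$. This gives $\nabla m_k=\dv A_k+b_k$, where
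\[
A_k=\int\chi\,(\eps\nabla'u\otimes\nabla'u-p\,\Id)\,\d x_n,\qquad|b_k|(B_2')\le C\tau^\eps(Z)+C\int_Z\eps|\nabla'u||\partial_nu| .
\]
By \eqref{blow} and Lemma \ref{lem:const}, $m_k\to\theta$ in measure on $B_1'$.

\emph{Step 5: counting transitions on a line.} Fix $b$. By Chebyshev's inequality, for large $k$ there is a segment $L=\{x_k'\}\times(-2,2)$ such that $u\in H^2_{\rm loc}(L\cap\Om)$ and
\[
\int_L\eta_k\to0,\qquad\int_Le\to\theta,\qquad\int_L\zeta^2\eps^3|\partial_n^2u|^2\le C,\qquad\int_{L\cap\{|u|\ge1-b\}}e\le Cb .
\]
The function $y=\zeta\,(\eps|\partial_nu|-\sqrt{2W(u)})$ lies in $H^1(L)$. It satisfies $y^2\le2\eps\eta_k$ and $\int_L\eps|\partial_ny|^2\le C$. Hence
\[
\sup_Ly^2\le\|y\|_{L^2(L)}^2+2\|y\|_{L^2(L)}\|\partial_ny\|_{L^2(L)}\to0 .
\]
For large $k$, therefore, $\partial_nu\ne0$ on the relatively open set
\[
I=L\cap\{|x_n|<1,\ d>2\eps,\ |u|<1-b\}.
\]
Let $x$ be an endpoint of a component of $I$. If $d(x)=2\eps$ or $|x_n|=1$, then $L\cap B_\eps(x)\subset\Om$ and $e\le\eta_k$ on this interval. Since $|\partial_nW(u)|\le Ce$, this would give $W(u(x))\le C\int_L\eta_k$, which is impossible for large $k$ because $|u(x)|\le1-b$. Thus $|u|=1-b$ at both endpoints, and on each component $u$ runs monotonically from one of the values $\pm(1-b)$ to the other. Consequently
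\[
\int_I\sqrt{2W(u)}\,|\partial_nu|\in\sigma_b\mathbb Z,\qquad\sigma_b:=\int_{-1+b}^{1-b}\sqrt{2W}.
\]
On $I$ we have $0\le e-\sqrt{2W(u)}|\partial_nu|\le2\eta_k$, while $\int_{L\setminus I}e\le\int_L\eta_k+Cb$. Hence $\dist(\theta,\sigma_b\mathbb Z)\le Cb$. Letting $b\to0$ shows that $\theta$ is an integer. This completes the proof of Theorem \ref{thm:slice}.\qed

\section{Existence of a weak solution with obstacles in a Lipschitz domain}\label{sec:main}

\begin{theorem}\label{thm:main1}
Assume {\rm(A1)--(A2)}, {\rm(W1)--(W3)}, {\rm(G1)--(G3)} and {\rm(I)}, and let $u^\eps$ solve \eqref{AC}. Along a subsequence the following hold.
\begin{enumerate}
\item $\mu^\eps_t\rightharpoonup\mu_t$ on $\Ob$ for every $t\ge0$.
\item For a.e.\ $t$, $\mu_t$ is the weight of an integral varifold $V_t$. For every $t_*<\infty$ and every continuous function $\Phi(x,S)$,
\begin{equation}\label{conv}
\int_0^{t_*}\Big(|V^\eps_t(\Phi)-V_t(\Phi)|+\int_\Om(|\xi|+|p|)\Big)\d t\to0 .
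\end{equation}
\item For every $t\ge0$, $\frac12(u^\eps+1)(\cdot,t)$ converges in $L^1(\Om)$ to a characteristic function $\psi(\cdot,t)$ with $|\nabla\psi(\cdot,t)|\le\mu_t$ in $\Om$. It equals $1$ in $\Om\cap O_+$ and $0$ in $\Om\cap O_-$, and $\psi\in C^{1/2}([0,\infty);L^1(\Om))\cap BV_{\rm loc}(\Om\times[0,\infty))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\phi\in C^1(\R^n)$, \eqref{local} bounds the functions $t\mapsto\mu_t^\eps(\phi)$ in $BV_{\rm loc}([0,\infty))$. Apply Helly's theorem for a countable set of $\phi$ that is dense in $C(\Ob)$.

(2) Let $D^\eps(t)=\int_\Om\eps u_t^2$. By Fatou's lemma, $D(t):=\liminf D^\eps(t)$ is finite for a.e.\ $t$. For a.e.\ $t$, along any subsequence on which $D^\eps(t)$ is bounded, Theorem \ref{thm:slice} applies with $f=\eps u_t$, by Proposition \ref{prop:obs}. This gives $V_t$, which is determined by $\mu_t$. It is measurable in $t$, since it is the limit of $V_t^\eps$ along the indices with $D^\eps(t)\le D(t)+1$. The integrand in \eqref{conv} is bounded. Multiplied by $\chi_{\{D^\eps\le\Lambda\}}$, it tends to zero for a.e.\ $t$. Since $\LL^1(\{D^\eps>\Lambda\})\le E_0/\Lambda$ and $\Lambda$ is arbitrary, \eqref{conv} follows.

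(3) The function $w=k_-(u)$ satisfies $|\nabla w|\le e$ and $|w_t|\le(2e)^{1/2}(\eps u_t^2)^{1/2}$. Hence $\int_{t_1}^{t_2}\int_\Om|w_t|\le C\sqrt{t_2-t_1}$. By the compactness of $BV(\Om)$ in $L^1(\Om)$ and the Arzel\`a-Ascoli theorem, $w$ converges in $L^1(\Om)$, locally uniformly in $t$, to some $\psi$. Since $\int W(u)\le E_0\eps$, the function $\psi$ takes only the values $0$ and $1$ and is also the limit of $\frac12(u+1)$. The other claims follow from lower semicontinuity and Proposition \ref{prop:obs}.
\end{proof}

In the rest of this section we write $\d\mu=\d\mu_t\,\d t$.

\begin{theorem}\label{thm:main2}
For the limit in Theorem \ref{thm:main1} there is $v\in L^2(\mu;\R^n)$ with the following properties.
\begin{enumerate}
\item For a.e.\ $t$, $\|\delta V_t\|(\Ob)\le C\int(1+|v|)\,\d\mu_t$, where $C$ depends only on $\Om$ and $O_\pm$.
\item {\rm(Boundary and obstacle conditions)} For a.e.\ $t$ there are a finite measure $\lambda_t$ on $\Gamma$ and a unit vector field $\eta_t$ such that
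\[
\delta V_t+v\mu_t=\eta_t\lambda_t,\qquad\eta_t(x)\in N(x)\quad\text{for $\lambda_t$-a.e.\ }x .
\]
\item {\rm(Velocity)} For a.e.\ $t$, $v=h(V_t,\cdot)$ on $\Ob\setminus\Gamma$ and $v=0$ on $\Gamma$, $\mu_t$-a.e. Moreover, $\partial_t\psi+v\cdot\nabla\psi=0$ as measures in $\Om\times(0,\infty)$.
\item {\rm(Brakke's inequality)} For all $0\le\phi\in C^1(\R^n\times[0,\infty))$ and $0\le t_1<t_2$,
\[
\mu_t(\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\Ob}\big(-\phi|v|^2+\nabla\phi\cdot v+\phi_t\big)\,\d\mu_t\,\d t .
\]
\item $\spt\mu_t\cap O_\pm=\emptyset$ for every $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The velocity and {\rm(4)}.} As in \cite{MR}, pass to a subsequence along which $-\eps u_t\nabla u\,\d x\,\d t$ converges to a vector measure $\mathbf m$. Let $S^\perp(x,t)$ be the projection onto the normal line of $V_t$ at $x$. By \eqref{conv}, $\eps\nabla u\otimes\nabla u\,\d x\,\d t\rightharpoonup S^\perp\mu$. Hence, for continuous $\phi\ge0$ and continuous $Y$ with compact support,
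\[
\Big|\int\phi Y\cdot\d\mathbf m\Big|^2\le\Big(\liminf_{\eps\to0}\iint_{\spt Y}\eps\phi u_t^2\Big)\int\phi|S^\perp Y|^2\,\d\mu .
\]
With $\phi=1$, the Riesz representation theorem gives $\mathbf m=v\mu$, where $v=S^\perp v\in L^2(\mu)$. For general $\phi$, duality gives
\[
\int_{t_1}^{t_2}\!\!\int\phi|v|^2\,\d\mu_t\,\d t\le\liminf_{\eps\to0}\int_{t_1}^{t_2}\!\!\int_\Om\eps\phi u_t^2 .
\]
The approximating vector measures have mass at most $C\sqrt s$ on time intervals of length $s$. So we can pass to the limit in \eqref{local} for all $t_1<t_2$, which proves (4).

\emph{Proof of {\rm(1)} and {\rm(2)}.} Put $\mathcal R_t(X)=\delta V_t(X)+\int v\cdot X\,\d\mu_t$. Integrate \eqref{rellich}, with $f=\eps u_t$, against a nonnegative test function of $t$, and use \eqref{TV} and \eqref{conv}. For each outward $X$ we get $\mathcal R_t(X)\ge0$ for a.e.\ $t$. By separability, the exceptional set can be chosen independent of $X$. Taking $X=X_0\pm Y$ gives $|\mathcal R_t(Y)|\le\rho^{-1}\mathcal R_t(X_0)\|Y\|_\infty$ for all $Y$. This proves (1), and we can write $\mathcal R_t=\eta_t\lambda_t$ with $|\eta_t|=1$.

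Let $a\in\mathbb Q^n$, and let $0\le\phi\in C^1_c$ be supported in the open set $\{x\mid a\in\mathcal C(x)\}$. Then $\phi a+sX_0$ is outward for every $s>0$. Letting $s\to0$, we find that $a\cdot\eta_t\ge0$ holds $\lambda_t$-a.e.\ on that set. As $\mathcal C(x)$ is open, $\eta_t(x)\in N(x)$ for $\lambda_t$-a.e.\ $x$. On $\Ob\setminus\Gamma$ we have $N(x)=\{0\}$, so $\lambda_t=0$ and $v=h$ there.

\emph{Proof of {\rm(3)}.} We use the space-time tangency of $(v,1)$, an idea from \cite{MR,ST}. By \eqref{local},
\[
\Big|\int(\phi_t+v\cdot\nabla\phi)\,\d\mu\Big|\le C\|\phi\|_\infty\qquad\text{for }\phi\in C^1_c(\R^n\times(0,\infty)).
\]
Given $F\in C^1(\R^{n+1})$, replace $\phi$ by $\phi\,\delta\tanh(F/\delta)$ and let $\delta\to0$. We obtain
\begin{equation}\label{tangent}
F_t+v\cdot\nabla F=0\qquad\mu\text{-a.e.\ on }\{F=0\}.
\end{equation}
Up to an $\HH^{n-1}$-null set, $\Gamma$ is covered by countably many $C^1$ graphs. On each of them $v$ is $\mu$-a.e.\ tangent to the graph, by \eqref{tangent}. It is also normal to the graph, because $v=S^\perp v$ and the tangent plane of $V_t$ agrees $\mu_t$-a.e.\ with that of the graph. Hence $v=0$ on $\Gamma$.

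The bounds on $\nabla w$ and $w_t$ in the previous proof show that $|\nabla_{x,t}\psi|\ll\mu$. By De Giorgi's structure theorem, $|\nabla_{x,t}\psi|$ is concentrated on countably many $C^1$ graphs in space-time, and $\nabla_{x,t}\psi$ is normal to them. So \eqref{tangent} gives $\partial_t\psi+v\cdot\nabla\psi=0$.

\emph{Proof of {\rm(5)}.} Since $e=\xi+2W(u)/\eps$, Proposition \ref{prop:obs} and \eqref{conv} give $\mu_t(\Om\cap O_\pm)=0$ for a.e.\ $t$. By (3), $v=0$ holds $\mu$-a.e.\ in $O_\pm\times(0,\infty)$. For $0\le\phi\in C^1_c(O_\pm)$, (4) and (I) now give $\mu_t(\phi)\le\mu_0(\phi)=0$.
\end{proof}

\begin{remark}
On a $C^1$ part of $\partial\Om$ away from the obstacles, (2) and (3) say that $\delta V_t\lfloor_{\partial\Om}=\nu\lambda_t$. This is the generalized right-angle condition of \cite{MT,NT}, with the additional information that their modified curvature $h_b$ vanishes on $\partial\Om$. On a $C^1$ part of $\Om\cap\partial O_\pm$ with outer normal $\nu_\pm$, they give $h\cdot\nu_\pm\le0$ and $v=(h\cdot\nu_\pm)^+\nu_\pm$, $\mu_t$-a.e. This is the classical law on the contact set, and (2) is the varifold counterpart of the variational inequality in \cite{LT}.
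\end{remark}

We now return to the setting of \cite{NT}. There $\Om$ is smooth, and $O_\pm\subset\subset\Om$ are unions of balls of radius $R_0$, at positive distance from each other. The forcing satisfies $|g^\eps|\le c_1$ and vanishes at distance at least $2\sqrt\eps$ from $O_+\cup O_-$. The initial energies are bounded. For every $t\ge0$, $u^\eps(\cdot,t)\to\pm1$ in $O_\pm$ and $\mu_t(O_\pm)=0$; see \cite[Proposition 3.1, Corollary 7.5 and Appendix A]{NT}.

\begin{theorem}\label{thm:NT}
The flow of \cite[Theorem 8.4]{NT} satisfies all conclusions of Theorems \ref{thm:main1} and \ref{thm:main2}, with two changes: $C$ also depends on $c_1$, and on $\partial O_\pm$ the condition $\eta_t\in N$ is replaced by $\lambda_t\le c_1\mu_t$. In particular, it is integral on $\Ob$ and satisfies Brakke's inequality for all nonnegative $C^1$ test functions.
\end{theorem}

\begin{proof}
Group the centers of the balls into finitely many sets of diameter less than $R_0/2$. This writes $O_\pm$ as a finite union of sets that are star-shaped with respect to a ball, and hence Lipschitz. So $\Gamma$ is again covered by finitely many Lipschitz graphs. Identity \eqref{local} holds with $p=\pm gk_\pm(u)$ near $O_\pm$ and $p=0$ elsewhere. This $p$ is bounded and tends to $0$ in $L^1(\Om)$ for every $t$.

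Apply Sections \ref{sec:energy} and \ref{sec:vanishing} with no obstacles and no forcing, and with $f=\eps u_t-g\sqrt{2W(u)}$. This is allowed because $\int f^2/\eps\le2D^\eps(t)+C$. The proofs of the two theorems then go through, with the facts quoted above in place of Proposition \ref{prop:obs} and of the proof of (5). The only change is in the limit of \eqref{rellich}. Since $\sqrt{2W(u)}|\nabla u|\le e$, it becomes
\[
\mathcal R_t(X)\ge-c_1\int_{\partial O_+\cup\partial O_-}|X|\,\d\mu_t
\]
for all $X$ that are outward for $\Om$ alone. As before, this gives (1), and (2) in the modified form.
\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

Here $n=2$, $O_\pm=\emptyset$ and $g^\eps=0$. In any bounded open set, subsequential limits $\mu_t$ exist for all $t$, by the proof of Theorem \ref{thm:main1}(1).

\begin{theorem}\label{thm:sharp}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(r)/r\to\infty$ as $r\to0$. There is a continuous function $\varphi$, locally Lipschitz away from $0$ and with $|\varphi(s)-\varphi(s')|\le C\omega(|s-s'|)$ for $s\neq s'$, such that the following hold in $\Om=\{|x_1|<1,\ -1<x_2<\varphi(x_1)\}$.
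\begin{enumerate}
\item There are a set $U_0$ of finite perimeter and data as in Proposition \ref{prop:initial} such that, for every limit and a.e.\ $t$, no varifold with weight $\mu_t$ has bounded first variation.
\item There are data satisfying {\rm(I)} such that every limit has an atom at the origin for all $t\ge0$. In particular, $\mu_t$ is never rectifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The domain.} The graph consists of small staircase-shaped bumps. For $j\ge5$ let $\ell=4^{-j}$ and $R=j\ell^{-3}$. Choose $\delta\le\ell^3$ so that $\ell/\delta$ is an odd integer and $\omega(r)\ge Rr/\ell$ for $r\le\delta$. Let $y_j$ be the point above $(2^{-j},0)$ at distance $R$ from the two points $(2^{-j}\pm3\ell,0)$. Starting from each of these two points, move a length $\delta$ straight toward $y_j$, and then a length $\delta$ along the circle about $y_j$ toward the axis $\{x_1=2^{-j}\}$. Do this $\ell/\delta$ times. Both paths stay at distance at least $\ell$ from the axis. Join their ends by the short circular arc about $y_j$.

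The resulting curve is the graph of a function $\varphi_j$, which we extend by zero. Its straight pieces have slope at most $R/\ell$. Its arcs have slope at most $1$ and horizontal extent at least $\delta/2$. So the oscillation of $\varphi_j$ on an interval of length $r\le2$ is at most
\[
\min\{Rr/\ell,\ C(r+\delta)\}\le C\omega(r),
\]
with $C$ independent of $j$. The supports are disjoint, so $\varphi=\sum_j\varphi_j$ has the required modulus.

Put $z=R-|x-y_j|$, and let $D_j\subset\Om$ be the region between the two paths in which $0<z<\ell$. The level sets of $z$ in $D_j$ are arcs of length between $2\ell$ and $7\ell$. Each step $D_j\cap\{i\delta<z<(i+1)\delta\}$ is an annular sector whose straight sides lie on $\partial\Om$.

\emph{Interfaces in $D_j$ move slowly.} Let $0<a<b<\ell$ with $b-a>22\ell^3$, and suppose that $u_0^\eps=\pm1$ on $D_j\cap\{a<z<b\}$. We claim that, for fixed $j$ and $\eps\to0$,
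\begin{equation}\label{slow}
u^\eps\to\pm1\quad\text{uniformly on }\big(D_j\cap\{a+11\ell^3<z<b-11\ell^3\}\big)\times[0,j].
\end{equation}
By symmetry we treat the plus sign. Let $a(t)$ start at the lower end of the middle half of the first step contained in $\{a<z<b\}$. It moves up through this middle half with speed $4/R$, then jumps to the middle half of the next step, and so on. Let $b(t)$ move down from the last such step in the same way. Each step takes time $\delta R/8$. Hence, for $t\le j$,
\[
a(t)+\delta/4\le a+8j/R+3\delta\le a+11\ell^3,
\]
and likewise $b(t)-\delta/4\ge b-11\ell^3$. Put $r=\min\{z-a(t),b(t)-z\}$. Let $w=Q^\eps_{\delta/4}(r)$ in $D_j$ and $w=-1$ elsewhere. Since $|\Delta z|\le2/R$, Lemma \ref{lem:sub} applies between jumps, with $\eta=2/R$ and $M=6/R$. The gradient of $w$ is supported in two steps. It is tangent to their straight sides and vanishes on their circular sides. So $w$ is a weak subsolution of the Neumann problem between jumps. Each jump decreases $w$, and $w(\cdot,0)\le u_0^\eps$. Comparison proves \eqref{slow}.

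The radial segments that make an angle less than $\ell/R$ with the axis cross all of $D_j$. Suppose that $u$ passes at least $k$ times between the values $-\frac12$ and $\frac12$ on each of them. Integrating $e\ge\sqrt{2W(u)}|\nabla u|$ in polar coordinates, we see that
\begin{equation}\label{count}
\text{these passages carry energy at least }ck\ell,
\end{equation}
with $c>0$ depending only on $W$.

\emph{Proof of {\rm(1)}.} Let $U_0=\bigcup_j(D_j\cap\{z>\ell/2\})$. Its boundary in $\Om$ consists of arcs of finite total length, each orthogonal to $\partial\Om$. For $j\le J(\eps)$, let $u^\eps_0$ in $D_j$ be a truncated optimal profile in $z-\ell/2$, equal to $\pm1$ for $\pm(z-\ell/2)\ge\sqrt\eps$. Let $u_0^\eps=-1$ elsewhere. If $J(\eps)\to\infty$ slowly, these data have the properties in Proposition \ref{prop:initial}.

Fix a limit $\mu_t$. For a.e.\ $t$, \eqref{ell} holds with $f=\eps u_t$ along a further subsequence. Let $j\ge t$. By \eqref{slow}, $u^\eps(\cdot,t)\to-1$ uniformly on $D_j\cap\{\ell/8<z<3\ell/8\}$. Lemma \ref{lem:tail}, with $b$ so small that $Cb\le\frac12$, shows that $\mu_t$ vanishes on $\overline{D_j}\cap\{\ell/8<z<3\ell/8\}$. Hence $K_j=\overline{D_j}\cap\{z\ge3\ell/8\}$ has positive distance from $\spt\mu_t\setminus K_j$. Also $u^\eps(\cdot,t)\to1$ near $\{z=3\ell/4\}$, so \eqref{count} gives $\mu_t(K_j)\ge c\ell$.

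Choose $x_j\in K_j$ and fields $X_j$ with disjoint supports such that $|X_j|\le1$, $X_j=(x-x_j)/(10\ell)$ near $K_j$, and $X_j=0$ near $\spt\mu_t\setminus K_j$. Any varifold $V$ with weight $\mu_t$ satisfies $\delta V(X_j)=\mu_t(K_j)/(10\ell)\ge c/10$. Summing over $j$ shows that $\delta V$ is unbounded.

\emph{Proof of {\rm(2)}.} Let $u_0^{\eps_j}=-1$ outside $D_j$. In $D_j$, let it be a function of $z$ with $1/\ell$ alternating truncated optimal profiles, centered at $z=\ell/4+i\ell^2/2$ for $1\le i\le1/\ell$. If $\eps_j$ is small enough, the energy is at most $8$, and by \eqref{slow} all transitions persist until time $j$. Then \eqref{count} gives $\mu_t^{\eps_j}(D_j)\ge c$ for $t\le j$. The sets $D_j$ shrink to the origin, so $\mu_t(\{0\})\ge c$ for all $t$.
\end{proof}

\begin{remark}
The energy in (2) concentrates already at $t=0$. Theorem \ref{thm:main1} allows such data, and shows that in a Lipschitz domain the atom is absent for a.e.\ $t$. We do not know whether integrality can fail in a non-Lipschitz domain for data as in Proposition \ref{prop:initial}.
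\end{remark}

\begin{remark}
The common direction in (A2) cannot be omitted either. Let $\Om=(-1,1)^2$ and $O_\pm=\{\pm(\varphi(x_1)-x_2)>0\}$, where $\varphi\in C^1_c(-1,1)$, $|\varphi|<1$ and $\varphi'\notin BV$. The only admissible phase is $\Om\cap O_+$. Any family $\mu_t$ that starts from its perimeter measure, dominates that measure and has nonincreasing mass is constant. Its first variation is then unbounded.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:initial}}

Let $\Phi_s(x)=x-sX_0(x)$ with $s>0$ small. By \eqref{cone}, $\Phi_s(\Ob)\subset\Om$ and $\Phi_s(\Ob\cap\overline{O_\pm})\subset O_\pm$. Hence $U^s=\Phi_s^{-1}(U_0)$ contains a neighborhood of $\Ob\cap\overline{O_+}$ and misses a neighborhood of $\Ob\cap\overline{O_-}$. Its perimeter in the neighborhood $\Phi_s^{-1}(\Om)$ of $\Ob$ is at most $(1+Cs)\HH^{n-1}(\Om\cap\partial^*U_0)$. Moreover, $\chi_{U^s}\to\chi_{U_0}$ in $L^1(\Om)$ as $s\to0$.

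Mollify $\chi_{U^s}$ and choose a regular level by the coarea formula. This gives a set with smooth boundary in a smaller neighborhood of $\Ob$ and with the same properties, up to errors at most $s$ in perimeter and volume. For this set take the recovery sequence of \cite{Mo87}. It is a function of the signed distance, equal to $\pm1$ outside a shrinking neighborhood of the boundary of the set, and the upper limit of its energy in $\Om$ is at most the perimeter of the set in that neighborhood of $\Ob$. For small $\eps$ it equals $\pm1$ near $\Ob\cap\overline{O_\pm}$, so $p=0$ by (G2).

Letting $s\to0$ slowly with $\eps$, we obtain data satisfying (I), with $\frac12(u_0^\eps+1)\to\chi_{U_0}$ in $L^1(\Om)$ and $\limsup\mu_0^\eps(\Om)\le\HH^{n-1}(\Om\cap\partial^*U_0)$. Since $|\nabla k_-(u_0^\eps)|\le e$, every weak limit of $\mu_0^\eps$ dominates $\HH^{n-1}\lfloor_{\Om\cap\partial^*U_0}$. Comparing total masses shows that the two measures are equal.\qed

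\end{document}
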